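\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,times,float}
\usepackage[margin=1in]{geometry}
\usepackage[boxed,section]{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\BCC}{\mathrm{BCC}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the Cost of Connectivity in the Broadcast Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the broadcast congested clique $\BCC(b)$, each vertex of an
$n$-vertex graph knows its own edges and, in every round, sends one
$b$-bit message that everybody hears. The connectivity problem asks the
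vertices to find the connected components, or a spanning forest. The
fastest known algorithm takes $O(\log n/\log\log n)$ rounds for
$b=\log n$, and hence $O(\log^2 n/\log\log n)$ rounds for
$b=1$~\cite{JN17}. For $b=1$, Pai and Pemmaraju~\cite{PP20} proved a
lower bound of $\Omega(\log n)$ rounds and left open whether it is tight
for general graphs.

We prove that it is. We give two randomized algorithms that find a
spanning forest with high probability:
\begin{itemize}
\item One for $\BCC(1)$, which takes $O(\log n)$ rounds. This is optimal.
\item One for $\BCC(\log n)$, which takes $O(\log^{2/3} n)$ rounds. This
  improves the previous bound by a power of $\log n$.
\end{itemize}
The approach resembles adaptive sparse recovery~\cite{IPW11}: early
messages are spent on reducing interference, so that later messages of
the same length carry more useful information.

As an application, one-bit messages suffice to test bipartiteness in
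$O(\log n)$ rounds and $k$-edge-connectivity in $O(k\log n)$ rounds.
\end{abstract}

\section{Introduction}

A basic way to distribute a graph is to give each of its $n$ vertices
the list of its own neighbors, and to let the vertices communicate by
public announcements. In the {\em broadcast congested clique}
$\BCC(b)$~\cite{DKO14}, the announcements are made in synchronous
rounds. In each round every vertex sends a single message of $b$ bits,
which all other vertices receive. One round of this model is a
{\em distributed sketch} of the graph. With several rounds the sketch
becomes adaptive, since each message can depend on all earlier ones.

The standard test problem for the model is {\em connectivity}. It has
three forms, in increasing order of difficulty: decide whether the graph
is connected, label the connected components, or make a spanning forest
known to everybody. If a vertex may send a different $O(\log n)$-bit
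message to each recipient, then $O(1)$ rounds suffice~\cite{JN18}. The
broadcast model is less well understood.

For a single round, Ahn, Guha and McGregor~\cite{AGM12} showed that
linear sketches of
\begin{equation}\label{e:oneround}
O(\log^3 n)
\end{equation}
bits per vertex are enough. This is tight for spanning
forests~\cite{NY19} and for the decision problem~\cite{Yu21}. With many
rounds, Bor\r{u}vka's algorithm takes $O(\log n)$ rounds of
$\BCC(\log n)$. Jurdzi\'nski and Nowicki~\cite{JN17} lowered this to
$O(\log n/\log\log n)$, deterministically. Splitting their messages into
single bits gives
\begin{equation}\label{e:jn}
O(\log^2 n/\log\log n)
\end{equation}
rounds of $\BCC(1)$. We know of no faster algorithm, randomized or not,
for either message length.

Pai and Pemmaraju~\cite{PP20} proved that in $\BCC(1)$, labeling the
components with constant error probability takes
\begin{equation}\label{e:lower}
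\Omega(\log n)
\end{equation}
rounds. They obtained the same bound for the decision problem in two
cases. One is deterministic algorithms. The other is randomized
algorithms with a small constant error in the {\em KT-0} version of the
model, where a vertex does not initially know the names of its
neighbors. Their hard instances are unions of cycles. They noted that
the sketches of~\cite{MT16} match Equation~\eqref{e:lower} on graphs of
bounded arboricity, and suggested that dense graphs might yield stronger
lower bounds. Naming one edge already takes $\log n$ rounds, so an
algorithm that matches Equation~\eqref{e:lower} has time to reveal edges
and react to them only a constant number of times.

\paragraph{Results}
We show that dense graphs are no harder than cycles in $\BCC(1)$. We
give two algorithms for finding a spanning forest, each of which
succeeds with high probability.
\begin{enumerate}
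\item An $O(\log n)$-round algorithm for $\BCC(1)$
  (Theorem~\ref{thm:main}). It uses only private coins. By
  Equation~\eqref{e:lower}, the randomized complexity of finding a
  spanning forest, of labeling the components, and of deciding
  connectivity in KT-0 is $\Theta(\log n)$.
\item An $O(\log n/b^{1/3})$-round algorithm for $\BCC(b)$, for
  $(\log\log n)^3\le b\le\log n$ (Corollary~\ref{cor:long}). At the
  usual message length $b=\log n$ it takes $O(\log^{2/3}n)$ rounds.
\end{enumerate}
We prove no new lower bounds, and we do not know whether the second
algorithm is optimal. The deterministic complexity in $\BCC(1)$ also
remains open.

\paragraph{Implications}
The first result can be read in two further ways.
\begin{itemize}
\item Graph sketching: finding a spanning forest costs
  $\Theta(\log^3n)$ bits per vertex without adaptivity, and
  $\Theta(\log n)$ bits per vertex with it. The second figure counts
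  every vertex in every round, silent or not. Up to a constant, it is
  the cost of writing down the answer.
\item Lower bounds: a bound of $\omega(\log n)$ rounds in $\BCC(1)$
  would have implied a superconstant bound in $\BCC(\log n)$. For
  randomized algorithms this route is closed. A superconstant bound for
  $\BCC(\log n)$ has to use the shortage of rounds as well as the
  shortage of bits.
\end{itemize}
Section~\ref{s:app} gives consequences for bipartiteness and edge
connectivity.

\paragraph{Techniques}
Our approach resembles the adaptive sparse recovery scheme of Indyk,
Price and Woodruff~\cite{IPW11}. To locate a large coordinate of a
vector, they spend two measurements on confining it to a smaller set.
Fewer coordinates interfere with it there, so the same step can be
repeated with more aggressive parameters, and the progress accelerates.
Our algorithms show a similar pattern.

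Call an edge {\em open} if the edges revealed so far do not connect its
endpoints. For us, the interference at a vertex $v$ is the number of
vertices near $v$ in the graph of open edges. We give a shrinking step
that reveals two edges per vertex. Its first application reduces the
balls of radius $O(\log\log n)$ from as many as $n$ vertices to
$\log^{O(1)}n$. Because of this, the second application can use random
delays of length $O(\log\log n)$ in place of $O(\log n)$. Its failures
at distant vertices are then independent, so we can tolerate a much
higher failure probability and shrink further, to $O(\log^{1/4}n)$
vertices per ball.

At that point names are no longer needed. If a sparse random set of
vertices sends out a signal, then a vertex can often be sure which one
it heard. Such anonymous signals select a subgraph with no short cycles
that preserves connectivity. Small balls and no short cycles together
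force this subgraph to be sparse, and three linear measurements per
vertex recover it. The places where something failed form pieces of
small diameter, which we finish deterministically.

The second algorithm applies the shrinking step once, with shorter
delays, to bound the degrees. It then samples open edges at a rate that
doubles from stage to stage. The components found in one stage remove
most of the interference from the next sample, which can therefore be
recovered from a few linear measurements.

Several components are known. The first half of the shrinking step is
the random-shift clustering of Miller, Peng and Xu~\cite{MPX13}, with
capped geometric shifts as in~\cite{FGV21}. That a ball meets few such
clusters was shown in~\cite{MPVX15}; we prove the local version that we
need. This clustering was recently used to build spanning trees in
$O(\log n)$ rounds of the HYBRID model~\cite{HKI26}, which has longer,
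point-to-point messages. We also use the greedy spanner
rule~\cite{ADD93}, the reconstruction of sparse graphs by
peeling~\cite{BMN11,MT16}, the shattering method~\cite{Beck91,BEPS16},
pipelined leader election~\cite{CMRZ19}, and the sampling argument of
Karger, Klein and Tarjan~\cite{KKT95}.

\section{Preliminaries}

The input is a simple graph $G$ on $[n]$. Every vertex knows $n$, the
names of its neighbors, and the sender of each message. In KT-0 this
state is reached in $O(\log n)$ one-bit rounds, by broadcasting the
identifiers and ranking them. We write $\log$ for the binary logarithm.
We fix any constant $c\ge1$, and {\em with high probability} means with
probability $1-O(n^{-c})$. We assume that $n$ is sufficiently large,
since otherwise the vertices can send their whole input.

A {\em word} is a message of $O(\log n)$ bits. With one word each, all
vertices can simultaneously {\em announce} an incident edge, or decline
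to do so.

\begin{definition}
Let $F$ be the set of edges announced or decoded by everybody so far. An
edge of $G$ is {\em closed} if its endpoints are connected in $F$, and
{\em open} otherwise.
\end{definition}

Our goal is to close all edges. Then the lexicographically first
spanning forest of $F$ is a spanning forest of $G$ known to everybody.

\begin{definition}
A subgraph $H$ of $G$ is {\em locally known} if every vertex knows which
of its edges lie in $H$. We write $B_H(v,r)$ for the set of vertices at
distance at most $r$ from $v$ in $H$. The {\em $k$-core} of $H$ is what
remains after repeatedly deleting vertices of degree less than $k$.
\end{definition}

The graph of open edges is always locally known. We need two standard
facts and one decoding lemma.

\begin{fact}[see {\cite[Chapter 4]{MU17}}]\label{f:chernoff}
If $N$ is a sum of independent indicator variables, then
$\Pr[N=0]\le e^{-\E N}$, and $\Pr[N\ge t]\le2^{-t}$ for all $t\ge6\E N$.
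\end{fact}

\begin{fact}\label{f:count}
A graph with $n$ vertices and degrees at most $\Gamma\ge1$ has at most
$n\Gamma^{2s}$ connected vertex sets of size $s$. (Each is the vertex
set of a walk with $2s-2$ steps.)
\end{fact}

\begin{lemma}[\cite{BMN11,MT16}]\label{l:peel}
Let $K$ be locally known and $k\ge1$. There is a deterministic procedure
$\textsc{Peel}(K,k)$, using $k+1$ words per vertex, after which
everybody knows the vertex set of the $(k+1)$-core of $K$ and all edges
of $K$ that are not in this core.
\end{lemma}
\begin{proof}
Fix a prime $P$ with $n<P\le2n$. For $j=0,\dots,k$, each vertex $v$
sends $\sum_w w^j \bmod P$, summed over its $K$-neighbors $w$. The sum
for $j=0$ is its degree. If the degree is at most $k$, Newton's
identities give the polynomial $\prod_w(X-w)$ modulo $P$, and hence the
neighbors. Everybody can then delete $v$ by subtracting $v^j$ from the
sums of those neighbors. This is repeated, without communication, until
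only the core is left.
\end{proof}

\paragraph{Running times and failures}
All procedures run for a number of rounds fixed in advance, and the
local computation is polynomial. They only ever add true edges to $F$,
so a failure leaves an open edge and can be detected in one more round.
Our constants are very large, and we have not tried to optimize them.

\section{One-bit messages}

Here we find a spanning forest in $O(\log n)$ rounds of $\BCC(1)$. We
first show how to make the balls of the open graph small. We then show
how to close the edges at a vertex whose ball is small, and finally
combine the two procedures.

\subsection{Shrinking the balls}

Algorithm~\ref{a:shrink} grows clusters from randomly delayed sources
and reveals their trees. Lemma~\ref{l:clusters} shows that a ball meets
few clusters. The ball may still contain many vertices with open edges.
In that case, however, many of them border the same pair of clusters,
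and one further random edge per vertex joins that pair.
Lemma~\ref{l:shrink} uses this to turn the bound on clusters into a
bound on vertices.

A vertex {\em beeps} when it sends the bit $1$. The parameters are a
locally known graph $H$, a real $\beta>0$ and an integer $D\ge1$. The
cost is $D+1$ one-bit rounds and two words.

\begin{algorithm}[H]
\caption{Shrinking the balls}\label{a:shrink}
\begin{algorithmic}
\Procedure{Shrink}{$H,\beta,D$}
\State Each vertex $s$ draws $\delta_s\in\{0,\dots,D\}$ with
  $\Pr[\delta_s\ge j]=e^{-\beta j}$ for $0\le j\le D$.
\For{$t\gets0,\dots,D$}
\State Each $v$ that has not yet beeped does so if $t=D-\delta_v$ or an
  $H$-neighbor beeped in round $t-1$.
\EndFor
\State The {\em parent} of $v$ is its smallest $H$-neighbor that beeped
  one round before it, if there is one.
\State Each $v$ announces its parent edge. The resulting trees are the
  {\em clusters}.
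\State Each $v$ with $H$-neighbors in other clusters picks one of these
  clusters uniformly at random.
\State Each such $v$ announces an edge into the cluster it picked.
\State \Return the graph of open edges of $H$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

Let $a_s(v)=D-\delta_s+\dist_H(s,v)$. The vertex $v$ beeps in round
$T(v)=\min_s a_s(v)$. Thus $T(v)\le D$ and
$\abs{T(v)-T(w)}\le\dist_H(v,w)$. If $s$ is the root of the cluster of
$w$, then $T(w)$ equals $D-\delta_s$ plus the depth of $w$. This is at
least $a_s(w)$, so $T(w)=a_s(w)$.

\begin{lemma}\label{l:clusters}
Let $\lambda\ge1$, let $r\ge1$ be an integer, and suppose that
$\abs{B_H(v,D+2r)}\le e^{\beta D}$. With probability at least
$1-2e^{-\lambda}$, the ball $B_H(v,r)$ meets at most
$12\lambda e^{\beta(2r+1)}$ clusters.
\end{lemma}
\begin{proof}
Let $S=B_H(v,D+2r)$. For an integer $\tau$, define
\[
N(\tau)=\abs{\{s\in S: a_s(v)\le\tau\}},\qquad
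\nu(\tau)=\sum_{s\in S}\min\bigl\{1,\ e^{-\beta(D+\dist_H(s,v)-\tau)}\bigr\}.
\]
If $s$ is the root of the cluster of some $w\in B_H(v,r)$, then
\[
\dist_H(s,v)\le a_s(v)\le T(w)+r\le T(v)+2r\le D+2r .
\]
So $s\in S$, and the ball meets at most $N(T(v)+2r)$ clusters.

Each $N(\tau)$ is a sum of independent indicators. If
$\dist_H(s,v)\le\tau$, the term of $s$ in $\nu(\tau)$ equals
$\Pr[a_s(v)\le\tau]$. Otherwise this probability is zero and the term is
at most $e^{-\beta D}$. Since $\abs S\le e^{\beta D}$, we have
\[
\nu(\tau)-1\le\E N(\tau)\le\nu(\tau),\qquad \nu(0)\le1,\qquad
\nu(\tau+1)\le e^\beta\nu(\tau).
\]
Let $\tau^*$ be the least $\tau\in\{1,\dots,D\}$ with
$\nu(\tau)\ge\lambda+1$, or $D$ if there is none. In both cases
$\nu(\tau^*-1)\le2\lambda$.

If $\tau^*=D$, then $T(v)\le\tau^*$ always. Otherwise
$\E N(\tau^*)\ge\lambda$, and Fact~\ref{f:chernoff} gives
$\Pr[T(v)>\tau^*]\le e^{-\lambda}$. Also
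$\E N(\tau^*+2r)\le2\lambda e^{\beta(2r+1)}$, so the same fact gives
\[
\Pr\bigl[N(\tau^*+2r)\ge12\lambda e^{\beta(2r+1)}\bigr]
\le2^{-12\lambda}\le e^{-\lambda}.
\]
A union bound over these two events proves the lemma.
\end{proof}

\begin{lemma}\label{l:shrink}
Let $\lambda\ge1$, let $r\ge1$ be an integer, and suppose that
$\abs{B_H(v,D+2r+2)}\le e^{\beta D}$. Let $H'$ be the output of
$\textsc{Shrink}(H,\beta,D)$. There is an event $\mathcal E_v$ of
probability at most $3e^{-\lambda}$, determined by the coins of the
vertices in $B_H(v,D+r+1)$, outside which
\[
\abs{B_{H'}(v,r)}\le(12\lambda)^4e^{20\beta r}.
\]
\end{lemma}
\begin{proof}
Let $Q=12\lambda e^{5\beta r}$. For an ordered pair of distinct clusters
$A,A'$, let $W(A,A')$ be the set of vertices in $A\cap B_H(v,r)$ that
have an $H$-neighbor in $A'$. Let $\mathcal E_v$ be the event that
\begin{enumerate}
\item[(i)] $B_H(v,r+1)$ meets more than $Q$ clusters, or
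\item[(ii)] for some pair, $\abs{W(A,A')}>Q^2$ and no vertex of
  $W(A,A')$ picks $A'$.
\end{enumerate}
Since $2r+3\le5r$, Lemma~\ref{l:clusters} with radius $r+1$ bounds the
probability of (i) by $2e^{-\lambda}$. Fix a clustering for which (i)
does not occur. At most $Q^2$ sets $W(A,A')$ are nonempty, and the
vertices of $W(A,A')$ pick $A'$ independently, each with probability at
least $1/Q$. As $Q\ge12\lambda$, the probability of (ii) is then at most
$Q^2e^{-Q}\le e^{-Q/2}\le e^{-\lambda}$.

Suppose $\mathcal E_v$ does not occur, and let $u\in B_H(v,r)$ have an
edge $uw$ in $H'$. The clusters $A\ni u$ and $A'\ni w$ are distinct, and
no announced edge joins them. So $u$ lies in a set $W(A,A')$ of size at
most $Q^2$, and there are at most $Q^4$ such vertices $u$. The ball
$B_{H'}(v,r)$ is either $\{v\}$ or consists of such vertices. This gives
the size bound.

Finally, induction on $t$ shows that the shifts in $B_H(w,t)$ determine
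whether $w$ beeps in round $t$ and, if it does, the root of its cluster.
So the shifts in $B_H(v,D+r+1)$ determine the roots for all of
$B_H(v,r+1)$. A vertex makes its pick from the sorted list of
neighboring roots, using its own coins. Hence (i) and (ii) depend only
on the stated coins.
\end{proof}

\subsection{Graphs with small balls}

The greedy spanner algorithm keeps an edge when the edges kept so far
contain no short path between its endpoints. Algorithm~\ref{a:thin}
follows this rule without sending any names. It activates random
vertices, and keeps an edge with two active endpoints if neither of them
is close, along kept edges, to another active vertex. This never creates
a short cycle, and the absence of short cycles lets us run the test with
two-bit messages (Lemma~\ref{l:girth}). Unrelated active vertices can
block an edge. In a small ball, though, every edge soon gets a turn
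without interference (Lemma~\ref{l:thin}).

The parameters are a locally known graph $H$ and integers $g,M\ge1$.

\begin{algorithm}[H]
\caption{Closing the edges in small balls}\label{a:thin}
\begin{algorithmic}
\Procedure{Thin}{$H,g,M$}
\State $K\gets$ the empty graph on $[n]$.
\For{$M$ iterations}
\State Each vertex becomes {\em active} for this iteration with
  probability $2^{-g}$, and says so.
\State Each active vertex tests whether another active vertex is within
  distance $2g$ in $K$.
\State It is {\em ready} if there is none and it has exactly one active
  $H$-neighbor. If so, it says so.
\State Every edge of $H$ with two ready endpoints is added to $K$.
\EndFor
\State \Call{Peel}{$K,2$}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:girth}
The graph $K$ is locally known and never has a cycle of length at most
$2g$. Each iteration can be implemented in $O(g)$ one-bit rounds.
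\end{lemma}
\begin{proof}
Assume both properties of $K$ at the start of an iteration. For an edge
$xy$ of $K$, let $m_j(x,y)\in\{0,1\}$ indicate that some
non-backtracking walk of $j$ steps in $K$ starts at an active vertex and
ends with the step from $x$ to $y$. Then $m_1(x,y)=1$ exactly when $x$
is active. For $j=1,\dots,2g$, each vertex $x$ sends
\[
c_j(x)=\min\Bigl\{2,\ \sum_{z}m_j(z,x)\Bigr\},
\]
where $z$ ranges over its $K$-neighbors. We have $m_{j+1}(x,y)=1$
exactly when $c_j(x)-m_j(y,x)\ge1$. So, by induction on $j$, both
endpoints of an edge know $m_j$ in both directions.

Since $K$ has no cycle of length at most $2g$, a non-backtracking walk
of at most $2g$ steps is a path, and its ends are distinct. Therefore an
active vertex other than $x$ lies within distance $2g$ of $x$ if and
only if $c_j(x)>0$ for some $j\le2g$. This implements the test.

Readiness is public, so $K$ stays locally known. The new edges form a
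matching, because a ready vertex has only one active neighbor. A cycle
through a new edge thus contains a nonempty path of old edges between
two distinct ready vertices. By the test, this path is longer than $2g$.
\end{proof}

\begin{lemma}\label{l:thin}
Let $\lambda\ge1$ and $M\ge4^{g+1}(\lambda+g)$, and suppose that
$\abs{B_H(v,3g)}<2^g$. There is an event $\mathcal F_v$ of probability
at most $e^{-\lambda}$, determined by the coins of the vertices in
$B_H(v,3g)$, outside which $\textsc{Thin}(H,g,M)$ closes every edge of
$H$ at $v$.
\end{lemma}
\begin{proof}
Say that an edge $vw$ of $H$ is {\em alone} in an iteration if the
active vertices of $B_H(v,3g)$ are exactly $v$ and $w$. This has
probability at least $4^{-g}(1-2^{-g})^{2^g}\ge4^{-g-1}$. Let
$\mathcal F_v$ be the event that some edge at $v$ is never alone. Then
$\Pr[\mathcal F_v]\le2^ge^{-\lambda-g}\le e^{-\lambda}$.

Consider an iteration in which $vw$ is alone. Since $2g+1\le3g$, no
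third active vertex is within $H$-distance $2g$ of $v$ or $w$. So either
$K$ already has a path of length at most $2g$ from $v$ to $w$, or both
vertices are ready and $vw$ is added. In both cases the final $K$ has
such a path.

Suppose a vertex $x$ of this path lies in the $3$-core of $K$. Then at
least $2^g$ non-backtracking walks of $g$ steps start at $x$. By
Lemma~\ref{l:girth} they end at distinct vertices. All these vertices
lie in $B_H(v,3g)$, which is a contradiction. So the path avoids the
core, $\textsc{Peel}(K,2)$ recovers all its edges, and $vw$ is closed.
\end{proof}

\subsection{General graphs}

We now apply \textsc{Shrink} twice and \textsc{Thin} once. The first
call succeeds at all vertices with high probability. The other two calls
fail at a given vertex with probability $\exp(-\log^{\Omega(1)}n)$,
which is too large for a union bound. But their failure events are local
in a graph whose balls are already small. The vertices left with open
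edges therefore lie in pieces of small diameter.

\begin{theorem}\label{thm:main}
There is a private-coin algorithm for $\BCC(1)$ that takes $O(\log n)$
rounds and, with high probability, makes a spanning forest of the input
graph known to every vertex.
\end{theorem}

The following lemma deals with the leftover pieces. Sharper bounds for
leader election are known~\cite{CMRZ19}, but this version is enough and
has a short proof.

\begin{lemma}\label{l:finish}
Let $J$ be a locally known graph whose components have diameter at most
$d$. There is a deterministic procedure $\textsc{Finish}(J,d)$ that
closes all edges of $J$ in $O(d\log\log n+\log n)$ one-bit rounds.
\end{lemma}
\begin{proof}
Write each name as a string of $\ell=O(\log n/\log\log n)$ blocks of
$\lceil\log\log n\rceil$ bits. Order strings lexicographically, with a
proper prefix smaller than its extensions. Each vertex $v$ holds a
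private string $x_v$, initially its name, and a public prefix $y_v$ of
$x_v$, initially empty.

In one step, $v$ first replaces $x_v$ by the maximum of $x_v$ and the
strings $y_w$ of its $J$-neighbors. Now $y_v\le x_v$. If the two differ
and their longest common prefix has $j$ blocks, then $v$ sets $y_v$ to
the first $j+1$ blocks of $x_v$. It publishes the change by sending $j$
and the new block, which takes $O(\log\log n)$ bits.

Let $u$ be the largest name in a component, and let $u_{\le i}$ be its
first $i$ blocks. Every string held in the component is a prefix of a
name in it, and so is at most $u$. We claim that for $0\le i\le\ell$ and
$h=\dist_J(u,v)$, the string $y_v$ begins with $u_{\le i}$ after every
step $t\ge h+i$.

We use induction on $h+i$; the case $i=0$ is trivial. If $h=0$, then
$x_v=u$. If $h>0$, a neighbor at distance $h-1$ from $u$ has published a
string beginning with $u_{\le i}$ by step $t-1$, so
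$u_{\le i}\le x_v\le u$ in step $t$. In both cases $x_v$ begins with
$u_{\le i}$. The old $y_v$ begins with $u_{\le i-1}$, so the new one
begins with $u_{\le i}$. This proves the claim.

After $d+\ell$ steps every vertex knows the largest name in its
component. The vertices with these names start a wave of beeps in $J$,
which runs for $d$ further rounds. Every other vertex then announces an
edge to a neighbor that beeped one round before it.
\end{proof}

Algorithm~\ref{a:main} uses the following parameters:
\begin{align*}
\lambda_1&=(c+2)\ln n, & \beta_1&=1/16000, &
  D_1&=\lceil(\ln n)/\beta_1\rceil,\\
g&=\lceil\tfrac14\log\log n\rceil, & \beta_2&=1/200, &
  D_2&=\lceil1600\ln(12\lambda_1)\rceil,\\
\lambda_2&=e^{g/20}, & M&=\lceil4^{g+1}(\lambda_2+g)\rceil, &
  \rho&=4D_2,\\
m&=\lceil2(c+1)(\ln n)/\lambda_2\rceil, & d&=(4\rho+1)m.
\end{align*}
For large $n$ we have $6g+2\le D_2=O(\log\log n)$ and
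$\log^{1/60}n\le\lambda_2\le\log^{1/50}n$.

\begin{algorithm}[H]
\caption{Spanning forest with one-bit messages}\label{a:main}
\begin{algorithmic}
\Procedure{SpanningForest}{$G$}
\State $H_1\gets\textsc{Shrink}(G,\beta_1,D_1)$
\State $H_2\gets\textsc{Shrink}(H_1,\beta_2,D_2)$
\State $\textsc{Thin}(H_2,g,M)$
\State $X\gets$ the vertices that still have an open edge.
\State $U\gets$ the vertices within distance $\rho$ of $X$ in $H_1$.
  \Comment{$\rho+1$ rounds of beeps}
\State $\textsc{Finish}(J,d)$, where $J$ is the subgraph of $H_1$
  induced by $U$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each call to \textsc{Shrink} takes $O(\log n)$ rounds. The call to
\textsc{Thin} takes $O(gM+\log n)=O(\log n)$ rounds, since
$M=O(\log^{0.52}n)$. The call to \textsc{Finish} takes $O(\log n)$
rounds, since $d=O(\log^{59/60}n\cdot\log\log n)$.

Every edge that is open after \textsc{Thin} belongs to $H_1$ and has
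both endpoints in $X$, so it belongs to $J$. By Lemma~\ref{l:finish}, it
remains to show that, with high probability, all components of $J$ have
diameter at most $d$.

\medskip\noindent{\bf First shrinking step:}
Since $e^{\beta_1D_1}\ge n$, Lemma~\ref{l:shrink} applies to all $v$ and
$r$ with $\lambda=\lambda_1$. Take a union bound over $v$ and $r\le n$.
With probability at least $1-3n^{-c}$,
\begin{equation}\label{e:growth}
\abs{B_{H_1}(v,r)}\le(12\lambda_1)^4e^{r/800}
\qquad\text{for all $v$ and all $r\ge1$.}
\end{equation}
From now on we fix an outcome of the first call that satisfies
Equation~\eqref{e:growth}.

\medskip\noindent{\bf Second shrinking step:}
By Equation~\eqref{e:growth} and the choice of $D_2$,
\[
\abs{B_{H_1}(v,D_2+6g+2)}\le(12\lambda_1)^4e^{D_2/400}
\le e^{D_2/200}=e^{\beta_2D_2}.
\]
So Lemma~\ref{l:shrink} applies to the second call with $r=3g$ and
$\lambda=\lambda_2$. Its event $\mathcal E_v$ is determined by the coins
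in $B_{H_1}(v,2D_2)$. Outside $\mathcal E_v$, for large $n$,
\begin{equation}\label{e:small}
\abs{B_{H_2}(v,3g)}\le12^4e^{g/5}e^{3g/10}=12^4e^{g/2}<2^g .
\end{equation}

\medskip\noindent{\bf Joint failures:}
Call a set $Z$ {\em separated} if its pairwise distances in $H_1$ exceed
$\rho=4D_2$. For a fixed separated $Z$, the events $\mathcal E_v$ with
$v\in Z$ depend on disjoint sets of coins, so they are independent.

Now condition on the second call, and let $Z'$ be the set of $v\in Z$
for which $\mathcal E_v$ occurred. By Equation~\eqref{e:small},
Lemma~\ref{l:thin} applies to every $v\in Z\setminus Z'$ with $H=H_2$
and $\lambda=\lambda_2$. Such a vertex lies in $X$ only if
$\mathcal F_v$ occurs. These events are conditionally independent,
because the balls $B_{H_2}(v,3g)\subseteq B_{H_1}(v,2D_2)$ are disjoint.
Summing over $Z'$,
\begin{equation}\label{e:joint}
\Pr[Z\subseteq X]\le\sum_{Z'\subseteq Z}
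(3e^{-\lambda_2})^{\abs{Z'}}(e^{-\lambda_2})^{\abs Z-\abs{Z'}}
=(4e^{-\lambda_2})^{\abs Z}.
\end{equation}

Let $L$ be the graph that joins two vertices when their distance in
$H_1$ is at most $4\rho+1$. By Equation~\eqref{e:growth} its degrees are
at most some $\Gamma=\log^{O(1)}n$, so $4\Gamma^2\le e^{\lambda_2/2}$
for large $n$. By Fact~\ref{f:count} and Equation~\eqref{e:joint}, the
probability that $X$ contains a separated set of size $m$ that is
connected in $L$ is at most
\[
n\Gamma^{2m}(4e^{-\lambda_2})^m\le ne^{-\lambda_2m/2}\le n^{-c}.
\]
Assume that $X$ contains no such set. Then it contains no larger one
either, since a connected set has connected subsets of every smaller
size.

\medskip\noindent{\bf Diameter:}
Let $C$ be a component of $J$, and let $Z$ be a maximal separated subset
of $X\cap C$. Any path of length at most $\rho$ in $H_1$ with an end in
$X$ lies in $J$. Hence every vertex of $C$ is within $J$-distance $\rho$
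of $X\cap C$. By maximality, every vertex of $X\cap C$ is within
$J$-distance $\rho$ of $Z$.

Assign each vertex of $C$ to a nearest vertex of $Z$ in $J$; this is at
distance at most $2\rho$. Adjacent vertices are assigned to vertices at
distance at most $4\rho+1$. So $Z$ is connected in $L$, and therefore
$\abs Z<m$. Two vertices with the same assignment are within
$J$-distance $4\rho$, so a shortest path in $C$ contains at most
$4\rho+1$ vertices with any given assignment. The diameter of $C$ is
thus less than $(4\rho+1)m=d$.
\end{proof}

\section{Longer messages}

Longer messages do not speed up the first wave of beeps in
Algorithm~\ref{a:main}. We can shorten the wave by increasing $\beta$,
but then Lemma~\ref{l:shrink} gives little more than a bound on the
degrees. The next theorem handles graphs of bounded degree.

\begin{theorem}\label{thm:degree}
Suppose the graph $H$ of open edges has degrees at most $\Delta$, where
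$2\le\Delta\le n$. There is a public-coin algorithm that, with high
probability, closes all edges in
$O(\log\Delta\,(\log\Delta+\log\log n))$ steps. In each step every
vertex sends one word.
\end{theorem}

\begin{corollary}\label{cor:long}
For $(\log\log n)^3\le b\le\log n$, a spanning forest can be found with
high probability in $O(\log n/b^{1/3})$ rounds of $\BCC(b)$. In
particular, $O(\log^{2/3}n)$ rounds of $\BCC(\log n)$ suffice.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
Let $\beta=b^{1/3}\ge\log\log n$, and run
$\textsc{Shrink}(G,\beta,\lceil(\ln n)/\beta\rceil)$. Apply
Lemma~\ref{l:shrink} to every vertex with $r=1$ and
$\lambda=(c+1)\ln n$. With high probability the open graph has degrees
at most $\Delta=(12\lambda)^4e^{20\beta}=2^{O(\beta)}$.
Theorem~\ref{thm:degree} then finishes with $O(\beta^2)$ words, each of
which takes $O((\log n)/b)$ rounds. The total is
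\[
O\Bigl(\frac{\log n}{\beta}+\frac{\beta^2\log n}{b}\Bigr)
=O\Bigl(\frac{\log n}{b^{1/3}}\Bigr).
\]

The public coins can be removed nonuniformly by Newman's
argument~\cite{New91}. By Hoeffding's inequality and a union bound over
the inputs, some fixed list of $\lceil n^{2c+2}\rceil$ random strings
has failure rate $O(n^{-c})$ on every graph. One vertex announces a
random index into this list, which costs one word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $\ell=\lceil\log\Delta\rceil$, $k=8\lceil\log(4\Delta^2)\rceil$ and
$s_0=\lceil(c+2)\log n\rceil$. For $i=0,\dots,\ell$, the public coins
define a set $E_i$ that contains each edge of $H$ with probability
$p_i=2^{i-\ell}$. All these choices are independent. Stage $i$ has two
parts.
\begin{enumerate}
\item Let $R_i$ be the graph of the currently open edges of $E_i$. Run
  $\textsc{Peel}(R_i,k)$.
\item Run $\lceil\log s_0\rceil$ Bor\r{u}vka steps on the $(k+1)$-core
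  of $R_i$, starting from singleton fragments. In a step, each vertex
  announces a core edge that leaves its fragment, if it has one, and
  fragments are merged along these edges.
\end{enumerate}
The core is locally known after the first part, because it is an induced
subgraph of $R_i$ on a public vertex set. A stage uses
$O(\log\Delta+\log\log n)$ words per vertex, which gives the stated
cost.

For correctness, let $R_i^*$ consist of the edges of $E_i$ whose
endpoints are not connected in $E_{i-1}$, where $E_{-1}=\emptyset$.

\begin{lemma}\label{l:core}
With high probability, for every $i$, each component of the $(k+1)$-core
of $R_i^*$ has fewer than $s_0$ vertices.
\end{lemma}
\begin{proof}
Fix $i$ and a set $S$ of $s$ vertices, and let $Y$ be the number of
edges of $R_i^*$ inside $S$. We claim that
\begin{equation}\label{e:moment}
\E\bigl[(5/4)^Y\bigr]\le2^s .
\end{equation}
For $i=0$ the left side is at most
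$(1+p_0/4)^{s\Delta/2}\le e^{s/8}$, since $p_0\le1/\Delta$.

For $i\ge1$ we argue as in~\cite{KKT95}. Go through the edges of $H$
inside $S$ in a fixed order, exposing for each one its membership in
$E_{i-1}$ and in $E_i$. Call an edge {\em new} if the previously exposed
edges of $E_{i-1}$ do not connect its endpoints. Let $A$ count the new
edges in $E_{i-1}$, and let $Y'$ count the new edges in
$E_i\setminus E_{i-1}$. The former form a forest, so $A<s$. The latter
include all edges of $R_i^*$ inside $S$, so $Y\le Y'$. Given the past,
exposing a new edge multiplies the running value of $(5/4)^{Y'}2^{-A}$
by a factor whose mean is at most
\[
1-\tfrac12p_{i-1}+\tfrac14p_i=1 .
\]
Other edges leave it unchanged. Hence $\E[(5/4)^{Y'}2^{-A}]\le1$, which
proves Equation~\eqref{e:moment}.

Since $(5/4)^4>2$, Markov's inequality gives
\[
\Pr[Y\ge ks/2]\le2^s\,2^{-ks/8}\le2^{-s}\Delta^{-2s}.
\]
A component of the core with $s$ vertices is connected in $H$ and
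contains more than $ks/2$ edges of $R_i^*$. By Fact~\ref{f:count}, the
probability that one exists for some $i$ and some $s\ge s_0$ is at most
$(\ell+1)\,n\sum_{s\ge s_0}2^{-s}=O(n^{-c})$.
\end{proof}

Assume the conclusion of Lemma~\ref{l:core}. We show by induction that
all edges of $E_i$ are closed after stage $i$. At the start of the stage
all edges of $E_{i-1}$ are closed, so $R_i\subseteq R_i^*$. The
components of the core of $R_i$ therefore have fewer than $s_0$
vertices. A Bor\r{u}vka step at least halves the number of fragments in
any component that has more than one, so the second part of the stage
closes all core edges. The first part recovers all other edges of $R_i$.
This completes the induction. Since $E_\ell$ contains every edge of $H$,
the theorem follows.
\end{proof}

\section{Testing Bipartiteness and Edge Connectivity}\label{s:app}

Two standard reductions, used for graph sketches in~\cite{AGM12}, carry
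Theorem~\ref{thm:main} over to other problems.

\begin{theorem}
In $\BCC(1)$, with high probability, all vertices can learn whether $G$
is bipartite in $O(\log n)$ rounds. For $1\le k\le n$, they can learn
whether $G$ is $k$-edge-connected in $O(k\log n)$ rounds.
\end{theorem}
\begin{proof}
For bipartiteness, form the graph on $[n]\times\{0,1\}$ that has the
edges $(u,0)(v,1)$ and $(u,1)(v,0)$ for each edge $uv$ of $G$. Each
vertex simulates its two copies in Theorem~\ref{thm:main}, which doubles
the number of rounds. The graph $G$ has an odd cycle exactly when the
two copies of some vertex lie in the same component.

For edge connectivity, run Theorem~\ref{thm:main} afresh $k$ times, with
$c+1$ in place of $c$. Run $j$ finds a spanning forest $T_j$ of $G$ with
the edges of $T_1,\dots,T_{j-1}$ removed. As in~\cite{NI92}, if some
edge of a cut lies in none of the forests, then each of the $k$ forests
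crosses that cut. So $G$ is $k$-edge-connected if and only if
$T_1\cup\dots\cup T_k$ is, and every vertex can check this on its own.
\end{proof}

\begin{thebibliography}{MPVX15}
\small

\bibitem[ADD+93]{ADD93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
{\em Discrete \& Computational Geometry}, 9, 1993.

\bibitem[AGM12]{AGM12}
K.~J. Ahn, S.~Guha, and A.~McGregor.
Analyzing graph structure via linear measurements.
In {\em SODA}, 2012.

\bibitem[Bec91]{Beck91}
J.~Beck.
An algorithmic approach to the Lov\'asz local lemma. I.
{\em Random Structures \& Algorithms}, 2(4), 1991.

\bibitem[BEPS16]{BEPS16}
L.~Barenboim, M.~Elkin, S.~Pettie, and J.~Schneider.
The locality of distributed symmetry breaking.
{\em Journal of the ACM}, 63(3), 2016.

\bibitem[BMN+11]{BMN11}
F.~Becker, M.~Matamala, N.~Nisse, I.~Rapaport, K.~Suchan, and I.~Todinca.
Adding a referee to an interconnection network: What can(not) be
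computed in one round.
In {\em IPDPS}, 2011.

\bibitem[CMRZ19]{CMRZ19}
A.~Casteigts, Y.~M\'etivier, J.~M. Robson, and A.~Zemmari.
Deterministic leader election takes $\Theta(D+\log n)$ bit rounds.
{\em Algorithmica}, 81, 2019.

\bibitem[DKO14]{DKO14}
A.~Drucker, F.~Kuhn, and R.~Oshman.
On the power of the congested clique model.
In {\em PODC}, 2014.

\bibitem[FGdV21]{FGV21}
S.~Forster, M.~Gr\"osbacher, and T.~de~Vos.
An improved random shift algorithm for spanners and low diameter
decompositions.
arXiv:2111.08975, 2021.

\bibitem[HKI26]{HKI26}
S.~Hiraoka, N.~Kitamura, and T.~Izumi.
Improved (minimum) spanning tree construction in the HYBRID model.
arXiv:2611.27145, 2026.

\bibitem[IPW11]{IPW11}
P.~Indyk, E.~Price, and D.~P. Woodruff.
On the power of adaptivity in sparse recovery.
In {\em FOCS}, 2011.

\bibitem[JN17]{JN17}
T.~Jurdzi\'nski and K.~Nowicki.
MSF and connectivity in limited variants of the congested clique.
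arXiv:1703.02743, 2017. Brief announcement in {\em DISC}, 2017.

\bibitem[JN18]{JN18}
T.~Jurdzi\'nski and K.~Nowicki.
MST in $O(1)$ rounds of congested clique.
In {\em SODA}, 2018.

\bibitem[KKT95]{KKT95}
D.~R. Karger, P.~N. Klein, and R.~E. Tarjan.
A randomized linear-time algorithm to find minimum spanning trees.
{\em Journal of the ACM}, 42(2), 1995.

\bibitem[MPVX15]{MPVX15}
G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu.
Improved parallel algorithms for spanners and hopsets.
In {\em SPAA}, 2015.

\bibitem[MPX13]{MPX13}
G.~L. Miller, R.~Peng, and S.~C. Xu.
Parallel graph decompositions using random shifts.
In {\em SPAA}, 2013.

\bibitem[MT16]{MT16}
P.~Montealegre and I.~Todinca.
Deterministic graph connectivity in the broadcast congested clique.
arXiv:1602.04095, 2016. Brief announcement in {\em PODC}, 2016.

\bibitem[MU17]{MU17}
M.~Mitzenmacher and E.~Upfal.
{\em Probability and Computing}, second edition.
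Cambridge University Press, 2017.

\bibitem[New91]{New91}
I.~Newman.
Private vs.\ common random bits in communication complexity.
{\em Information Processing Letters}, 39(2), 1991.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning
subgraph of a $k$-connected graph.
{\em Algorithmica}, 7, 1992.

\bibitem[NY19]{NY19}
J.~Nelson and H.~Yu.
Optimal lower bounds for distributed and streaming spanning forest
computation.
In {\em SODA}, 2019.

\bibitem[PP20]{PP20}
S.~Pai and S.~V. Pemmaraju.
Connectivity lower bounds in broadcast congested clique.
In {\em FSTTCS}, 2020. arXiv:1905.09016.

\bibitem[Yu21]{Yu21}
H.~Yu.
Tight distributed sketching lower bound for connectivity.
In {\em SODA}, 2021.

\end{thebibliography}

\end{document}
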